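\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sone{\mathbb{S}^1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Leb{Leb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[A short proof of $C^1$ realisation]{A short proof of $C^1$ realisation for actions of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Matte Bon, de la Salle and Triestino proved that a countable linearly or circularly ordered set, acted on by a countable group of locally subexponential growth, embeds equivariantly in a $C^1$ action on the interval or the circle. We give a short self-contained proof, in which the smooth coordinate is the primitive of one explicit density, a maximum of exponentials. By a separate argument, we show that every continuous action of such a group on a compact connected one-manifold is topologically conjugate to a $C^1$ action. This answers a question of the same authors.
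\end{abstract}

\maketitle

\section{Introduction}

When a group acts on a countable ordered set, one can replace each point by an interval and obtain an action by homeomorphisms of $[0,1]$, or of the circle if the order is circular; see \cite{Ghys} for background. In general the result cannot be made differentiable, and there are obstructions already for solvable Baumslag--Solitar groups \cite{GL}. Kim, Matte Bon, de la Salle and Triestino discovered that all obstructions in class $C^1$ disappear in the absence of exponential growth. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{KMST}}]\label{t-main}
Suppose that all finitely generated subgroups of a countable group $G$ have subexponential growth, and that $X$ is a countable $G$-set carrying an invariant linear (respectively, circular) order. Then $X$ admits an equivariant order-preserving injection into $M=[0,1]$ (respectively, $M=\Sone$), for some action of $G$ on $M$ by $C^1$ diffeomorphisms.
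\end{thm}

We prove the sharper form of this statement given in \cite[Theorem 3.1]{KMST}: only the orbits are assumed to grow subexponentially, and finitely many prescribed elements can be given derivatives as close to $1$ as desired (Theorem~\ref{t-precise}).

The idea is to let $G$ act on $X\times\R$ through the first factor, and to lay the lines $\{x\}\times\R$ side by side in $M$, measuring length with a density $w$. The derivative of $g$ at a point $y$ is then $w(gy)/w(y)$, and all we need is that this ratio tends to $1$ at infinity. We take for $w$ a maximum of exponentials with slower and slower rates of decay. Each of them is overtaken by the next one outside a compact set, so only the slow ones are visible near infinity. The complete argument consists of the proofs of Proposition~\ref{p-density} and Theorem~\ref{t-precise}.

It follows from Theorem~\ref{t-main} that continuous actions of $G$ on $M$ are semi-conjugate to $C^1$ actions. The question of whether they are \emph{conjugate} to $C^1$ actions is raised after \cite[Corollary 1.2]{KMST}. In the last section, which is not needed for Theorem~\ref{t-main}, we answer it.

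\begin{thm}\label{t-conj}
For $G$ as in Theorem~\ref{t-main}, every action of $G$ by homeomorphisms of $[0,1]$ or $\Sone$ is topologically conjugate to an action by $C^1$ diffeomorphisms.
\end{thm}

Here too a hypothesis on the orbits is enough (Theorem~\ref{t-conj-precise}).

\subsection*{Context and previous work}
Smoothing an action by inserting intervals goes back to Denjoy \cite{Denjoy}. Before \cite{KMST}, the method had been applied to nilpotent groups by Farb and Franks \cite{FF} and Jorquera \cite{Jorquera}, and to a group of intermediate growth by Navas \cite{Navas08}. Parkhe \cite{Parkhe} obtained Theorem~\ref{t-conj} for finitely generated virtually nilpotent groups, from a structure theorem for their actions. More recently, G\'omez and Rivas \cite{GR} have applied the result of \cite{KMST} on orbits to the groups $BS(n,\pm n)$. We do not discuss regularity above $C^1$, for which see \cite[Section 4]{KMST} and \cite{EK}.

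To our knowledge, the argument of \cite{KMST} has so far been the only proof of Theorem~\ref{t-main}. It has four steps. Successive diagonal extractions produce a metric on $X$ of subexponential volume growth, for which $G$ has bounded displacement. The growth function of this metric is then regularised. These two steps yield a \emph{moderate} $\ell^1$-function on $X$, which prescribes the lengths of the intervals. Finally, the maps between the intervals are taken from Yoccoz' equivariant family \cite{Yoccoz}, whose derivative estimates give the regularity. In our proof the single formula \eqref{e-w} replaces all four steps. It treats infinitely many generators, infinitely many orbits and the ends of the intervals at the same time.

Several ideas below are borrowed. The strategy of looking for an integrable, asymptotically invariant weight is that of \cite{KMST}, where an envelope of exponentials also appears, as a way to regularise a numerical sequence \cite[Lemma 2.4]{KMST}. Parametrising all intervals by one line, so that the group law holds automatically, is the principle behind Yoccoz' family. Weights with a small exponential rate were used by Navas \cite[Th\'eor\`eme A]{Navas14}, following a method of Deroin, to make Lipschitz constants close to $1$. Letting the rate tend to zero at infinity is reminiscent of Patterson's construction \cite{Patterson}. The sources of Section~\ref{s-conj} are indicated there.

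\section{An asymptotically invariant density}\label{s-density}

\begin{defn}[\cite{KMST}]
A $G$-set $X$ has \emph{subexponential growth of orbits} if $|S^nx|^{1/n}\to1$ for all $x\in X$ and all finite non-empty $S\subset G$.
\end{defn}

Since $|S^nx|\le|S^n|$, this holds for every $G$-set when $G$ is as in Theorem~\ref{t-main}.

Given a countable $G$-set $X$, we let $G$ act on $Y=X\times\R$ by $g(x,t)=(gx,t)$. We regard $Y$ as a disjoint union of lines, each with its usual topology and Lebesgue measure. The notation $y\to\infty$ means that $y$ leaves every compact subset of $Y$.

\begin{prop}\label{p-density}
Let $G$ be a countable group and $X$ a non-empty countable $G$-set with subexponential growth of orbits. Fix a finite set $S\subset G$ and $\eps>0$. There is a continuous integrable function $w\colon Y\to(0,\infty)$ such that
\[
\lim_{y\to\infty}\frac{w(gy)}{w(y)}=1\quad\text{for all }g\in G,
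\]
and such that $e^{-\eps}\le w(sy)/w(y)\le e^{\eps}$ for all $s\in S$ and $y\in Y$.
\end{prop}

\begin{proof}
Exhaust $G$ by finite symmetric sets $S_1\subset S_2\subset\cdots$ containing $S\cup\{1\}$, and $X$ by finite sets $X_1\subset X_2\subset\cdots$. Put
\[
r_k(x,t)=|t|+\inf\{n\ge0: x\in S_k^nX_k\}\in[0,\infty].
\]
Then $r_{k+1}\le r_k$, the sets $\{r_k\le R\}$ are compact for $R\in\R$, and $r_k(gy)\le r_k(y)+1$ for $g\in S_k$. By the growth assumption,
\[
\int_Y e^{-\eps r_k/k}\le\frac{2k}{\eps}\sum_{n\ge0}e^{-\eps n/k}\,|S_k^nX_k|<\infty .
\]
Choose $0<c_k\le2^{-k}$ so that $w_k=c_ke^{-\eps r_k/k}$ has integral at most $2^{-k}$, and define
\begin{equation}\label{e-w}
w=\max_{k\ge1}w_k=\max_{k\ge1}\;c_k\,e^{-\eps r_k/k}.
\end{equation}
The $w_k$ are continuous and tend uniformly to $0$, so the maximum is attained and $w$ is continuous. It is integrable, and it is positive because the $X_k$ exhaust $X$.

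Let $k=k(y)$ be an index attaining the maximum at $y$. Then $r_k(y)<\infty$ and
\[
c_k\,e^{-\eps r_k(y)/k}\ \ge\ w_{k+1}(y)\ \ge\ c_{k+1}\,e^{-\eps r_k(y)/(k+1)},
\]
so $r_k(y)\le \eps^{-1}k(k+1)\log(c_k/c_{k+1})$. Thus each index attains the maximum only within a compact set, that is, $k(y)\to\infty$ as $y\to\infty$. Now
\begin{equation}\label{e-ratio}
w(gy)\ \ge\ w_{k(y)}(gy)\ \ge\ e^{-\eps/k(y)}\,w(y)\qquad\text{whenever }g\in S_{k(y)}.
\end{equation}
This gives $\liminf_{y\to\infty}w(gy)/w(y)\ge1$ for every $g\in G$, and $w(sy)/w(y)\ge e^{-\eps}$ for every $s\in S_1$ and $y\in Y$. The upper bounds follow on replacing $(g,y)$ by $(g^{-1},gy)$ in \eqref{e-ratio}.
\end{proof}

\begin{rem}
The function $\nu(x)=\int_\R w(x,t)\,dt$ is positive and summable, and $\nu(gx)/\nu(x)\to1$ as $x$ leaves finite sets. So we also recover the existence of moderate $\ell^1$-functions, which is the harder implication of \cite[Proposition 2.2]{KMST}.
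\end{rem}

\section{$C^1$ realisation by integrating the density}\label{s-real}

Write $\Sone=\R/\Z$. Recall that a circular order on $X$ can be cut open at any point $x_*$: let $x_*$ be the least element, and put $x<x'$ when $(x_*,x,x')$ is positively oriented. This is a linear order, and a triple is positively oriented exactly when one of its cyclic permutations is increasing.

The next statement contains Theorem~\ref{t-main}.

\begin{thm}\label{t-precise}
Let $G$ be a countable group, and $X$ a non-empty countable $G$-set with subexponential growth of orbits and an invariant linear (respectively, circular) order. Let $M=[0,1]$ (respectively, $M=\Sone$), and fix a finite set $S\subset G$ and $\eps>0$. There are an action $\rho\colon G\to\Diff^1_+(M)$ and pairwise disjoint open intervals $J_x\subset M$, $x\in X$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{i-order} The intervals are arranged in $M$ according to the order of $X$, and their union has full measure, hence is dense.
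\item\label{i-equiv} Each $\rho(g)$ maps $J_x$ onto $J_{gx}$, and fixes $J_x$ pointwise if $gx=x$.
\item\label{i-close} For $s\in S$ we have $e^{-\eps}\le D\rho(s)\le e^{\eps}$ on $M$.
\end{enumerate}
In particular, sending $x$ to the left (or the right) endpoint of $J_x$ is an equivariant order-preserving injection of $X$ into $M$.
\end{thm}

\begin{proof}
Take $w$ from Proposition~\ref{p-density}, scaled to have integral $1$. Let $<$ be the order of $X$, cut open in the circular case. Define $\theta\colon Y\to(0,1)\subset M$ by
\[
\theta(x,t)=\sum_{x'<x}\int_{\R}w(x',\tau)\,d\tau+\int_{-\infty}^{t}w(x,\tau)\,d\tau .
\]
On each line $\{x\}\times\R$, this is a $C^1$ diffeomorphism with derivative $w$ onto an open interval $J_x$. These intervals are disjoint, are ordered like $X$, and have total length $1$, which is \ref{i-order}.

Let $G$ act on $O=\bigcup_xJ_x$ by $\rho(g)=\theta\circ g\circ\theta^{-1}$, so that \ref{i-equiv} holds. The map $\rho(g)$ permutes the intervals respecting their linear (respectively, circular) order, and it is increasing on each of them. It is therefore an order-preserving bijection of the dense set $O$, and so extends uniquely to an orientation-preserving homeomorphism of $M$. By uniqueness, the extensions form an action.

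Fix $g\in G$, and define $f\colon M\to(0,\infty)$ by
\[
f(\theta(y))=\frac{w(gy)}{w(y)}\quad\text{for }y\in Y,\qquad f=1\quad\text{on }M\setminus O .
\]
On $O$, the function $f$ is continuous, and it is the derivative of $\rho(g)$ by the chain rule. For each $\delta>0$, Proposition~\ref{p-density} shows that $|f-1|<\delta$ outside a compact subset of $O$. Hence $f$ is continuous on all of $M$. Since $O$ is invariant and has full measure, every interval $I\subset M$ satisfies
\[
\Leb\bigl(\rho(g)I\bigr)=\Leb\bigl(\rho(g)(I\cap O)\bigr)=\int_{I\cap O}f=\int_I f .
\]
Thus $\rho(g)$ is a $C^1$ diffeomorphism with derivative $f$. Property \ref{i-close} is the last assertion of Proposition~\ref{p-density}.
\end{proof}

As in \cite[Corollary 3.3]{KMST}, one deduces a statement on semi-conjugacy.

\begin{cor}
Let a countable group $G$ act by orientation-preserving homeomorphisms on $M=[0,1]$ or $\Sone$, with subexponential growth of orbits. Then there are a $C^1$ action $\rho$ on $M$ and a continuous monotone surjection $h\colon M\to M$ such that $h\circ\rho(g)=g\circ h$ for all $g\in G$.
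\end{cor}

\begin{proof}
Apply Theorem~\ref{t-precise} to a countable dense invariant set $X\subset M$, and put $h=x$ on $J_x$. This map is monotone and equivariant, and its domain and image are dense. Hence it extends to a map of $M$ with the required properties.
\end{proof}

\section{On topological conjugacy}\label{s-conj}

We now show that no intervals need to be inserted when the action is already given on a manifold. The following implies Theorem~\ref{t-conj}.

\begin{thm}\label{t-conj-precise}
Let a countable group $G$ act by homeomorphisms on $M=[0,1]$ or $\Sone$, with subexponential growth of orbits. Given a finite set $S\subset G$ and $\eps>0$, the action is topologically conjugate to a $C^1$ action $\rho$ such that $e^{-\eps}\le|D\rho(s)|\le e^{\eps}$ for all $s\in S$.
\end{thm}

We look for a measure whose Radon--Nikodym derivatives under $G$ are continuous. The method is in the spirit of the theorems of Kochergin \cite{Kochergin} and Rudolph \cite{Rudolph}, which replace a measurable cocycle by a cohomologous continuous one.

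Let $m=\sum_g a_g\,g_*\Leb$, where the $a_g$ are positive with sum $1$. This probability measure is quasi-invariant, has no atoms and has full support. Null sets are understood with respect to $m$, and $\mathcal M$ denotes the set of finite measures equivalent to $m$. For $\mu\in\mathcal M$ and $g\in G$, define the function $L_\mu g$ almost everywhere by
\[
\mu(gA)=\int_A e^{L_\mu g}\,d\mu\qquad\text{for all Borel sets }A .
\]
Writing $\partial_gu=u\circ g-u$, we have for every Borel function $u$ with $e^u\in L^1(\mu)$
\begin{equation}\label{e-cob}
L_{e^u\mu}\,g=L_\mu g+\partial_gu .
\end{equation}

We use two lemmas, in which $S\subset G$ is finite, symmetric and contains $1$, and $\eps>0$. The first adapts the averaging of \cite[Th\'eor\`eme A]{Navas14} to orbits. The second uses McShane's formula for Lipschitz extensions \cite{McShane}.

\begin{lem}\label{l-average}
There is a probability measure $\eta\in\mathcal M$ such that $|L_\eta s|\le\eps$ almost everywhere for all $s\in S$.
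\end{lem}

\begin{proof}
The sum $Z(\xi)=\sum_{n\ge0}e^{-\eps n}|S^n\xi|$ is finite for all $\xi\in M$, so
\[
\eta(A)=\int_M\frac1{Z(\xi)}\sum_{n\ge0}e^{-\eps n}\,|A\cap S^n\xi|\;dm(\xi)
\]
defines a probability measure. (The integrand is Borel, since the sets $\{\xi: g\xi=g'\xi\}$ are closed.) The term $n=0$ gives $m\ll\eta$, and quasi-invariance of $m$ gives $\eta\ll m$. For $s\in S$ we have $|sA\cap S^n\xi|\le|A\cap S^{n+1}\xi|$, whence $\eta(sA)\le e^\eps\eta(A)$. The same inequality for $s^{-1}$ gives $\eta(sA)\ge e^{-\eps}\eta(A)$.
\end{proof}

\begin{lem}\label{l-approx}
Let $\eta\in\mathcal M$, and let $u\colon M\to\R$ be a Borel function such that $e^u\in L^1(\eta)$ and $|\partial_su|\le\eps$ almost everywhere for all $s\in S$. Then $e^u$ is a limit in $L^1(\eta)$ of functions $e^v$, where $v$ is continuous and $|\partial_sv|\le\eps$ for all $s\in S$.
\end{lem}

\begin{proof}
Truncating $u$ at $\pm N$ preserves the hypotheses, and changes $e^u$ arbitrarily little in $L^1(\eta)$ when $N$ is large. So assume $|u|\le N$. For $\psi\colon M\to[-N,N]$, put
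\[
T\psi=\max_{g\in\langle S\rangle}\bigl(\psi\circ g-\eps\|g\|\bigr),
\]
where $\|g\|$ is the word length with respect to $S$. Then $T\psi$ takes values in $[-N,N]$, and $|\partial_sT\psi|\le\eps$ for $s\in S$ because $\|gs\|$ and $\|g\|$ differ by at most $1$. The hypothesis on $u$ gives $Tu=u$ almost everywhere.

Choose continuous functions $\psi_j\colon M\to[-N,N]$ converging to $u$ almost everywhere. Only the finitely many $g$ with $\eps\|g\|\le2N$ matter in the maximum. Hence $T\psi_j$ is continuous and, as $m$ is quasi-invariant, $T\psi_j\to Tu=u$ almost everywhere. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-conj-precise}]
Exhaust $G$ by finite symmetric sets $S_1\subset S_2\subset\cdots$ containing $S\cup\{1\}$, and put $\eps_k=2^{-k-1}\eps$. Let $\eta_k$ be given by Lemma~\ref{l-average} for $(S_k,\eps_k)$, and write $\eta_k=e^{u_k}\eta_{k+1}$. By \eqref{e-cob}, we have $|\partial_su_k|\le2\eps_k$ almost everywhere for $s\in S_k$.

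We choose inductively continuous functions $v_k$, with $|\partial_sv_k|\le2\eps_k$ for $s\in S_k$, and set $\mu_k=e^{v_1+\dots+v_{k-1}}\eta_k$. Note that
\[
\mu_{k+1}=e^{v_k-u_k}\mu_k,\qquad
\mu_{k+1}-\mu_k=e^{v_1+\dots+v_{k-1}}\,(e^{v_k}-e^{u_k})\,\eta_{k+1}.
\]
The function $v_1+\dots+v_{k-1}$ is bounded, and convergence in $L^1(\eta_{k+1})$ implies convergence in $m$-measure. So Lemma~\ref{l-approx} allows us to choose $v_k$ with
\[
\mu_{k+1}(M)\le\mu_k(M)+2^{-k},\qquad m\bigl\{|v_k-u_k|>2^{-k}\bigr\}\le2^{-k}.
\]
By the Borel--Cantelli lemma, $U=\sum_k(v_k-u_k)$ converges almost everywhere. By Fatou's lemma, $\mu=e^U\eta_1$ has mass at most $2$, so $\mu\in\mathcal M$. For every $g\in G$, two applications of \eqref{e-cob} give, almost everywhere,
\[
L_\mu g=\lim_{k\to\infty}L_{\mu_k}g
=\lim_{k\to\infty}\Bigl(L_{\eta_k}g+\sum_{j<k}\partial_gv_j\Bigr)
=\sum_{j\ge1}\partial_gv_j=:\phi_g .
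\]
Since $g\in S_j$ for all large $j$, the last series converges uniformly, and $\phi_g$ is continuous. Moreover, $|\phi_s|\le\sum_j2\eps_j=\eps$ for $s\in S$.

Scale $\mu$ to have mass $1$, which does not affect $L_\mu g$. As $\mu$ has no atoms and has full support, $H(\xi)=\mu([0,\xi])$ defines a homeomorphism of $M$ sending $\mu$ to $\Leb$. Put $\rho(g)=H\circ g\circ H^{-1}$. For every interval $I$,
\[
\Leb\bigl(\rho(g)I\bigr)=\mu\bigl(gH^{-1}I\bigr)=\int_I e^{\phi_g\circ H^{-1}} .
\]
Hence $\rho(g)$ is a $C^1$ diffeomorphism with $|D\rho(g)|=e^{\phi_g\circ H^{-1}}$.
\end{proof}

\end{document}
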